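\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\mmse}{\operatorname{mmse}}

\begin{document}

\title{Rate Loss of Two-Stage Successive Refinement under Squared Error:
Approximate Universality of Greedy Coding and Its Exact Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-stage source code cannot in general meet the rate-distortion function
at both stages. Under squared error its rate loss is bounded by universal
constants, due to Lastras and Berger and to Feng and Effros, but the optimal
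constants have remained unknown. We determine them for the two greedy designs,
in which one stage must be optimal, over all square-integrable memoryless
vector sources. If the second stage is optimal, the worst-case loss at the
first is $\Lambda_1\approx0.3912$ bit per dimension. If the first stage is
optimal, the worst-case loss at the second is $\Lambda_2\approx0.3114$ bit per
dimension. The previous bounds were $1.1610$ and $0.7250$ bit. We also show that
every loss pair with $\sqrt{\Delta_1}+\sqrt{\Delta_2}\ge\sqrt{\Lambda_1}$ is
achievable, which lowers the bound for equally important stages from $0.3802$
to $0.0978$ bit. The upper bounds hold in every dimension, including for scalar
sources. The constants $\Lambda_1$ and $\Lambda_2$ are approached, as the
dimension grows, by sources built from two random codebooks.
\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{calable} compression produces one bit stream whose prefix
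gives a coarse reconstruction and whose remainder improves it. Its limits are
described by the theory of successive refinement
\cite{koshelev,equitz,rimoldi}. For a Gaussian source under squared error, both
reconstructions can lie on the rate-distortion (RD) curve. For other sources
this may be impossible \cite{equitz,chow}, and the excess of each stage over the
RD function is called its rate loss. Lastras and Berger proved that this loss
is bounded independently of the source and the distortion levels
\cite{lastras}.

\subsection{Motivation and Challenges}
The simplest two-stage designs are greedy. One may take an optimal coarse code
and refine it as well as possible. One may also take an optimal fine code and
extract from it the best coarse description. In either case one stage is
designed without regard to the other. We ask how much this can cost.

Two difficulties arise. First, the optimal test channels of a general source
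have no explicit form, and those at different distortions can be unrelated.
Bounds based on an additive noise channel apply to all sources, but they use
little of the optimality of the greedy stage. Second, a matching lower bound
needs a source that is well clustered at two scales in incompatible ways,
together with a converse against encoders that know both cluster structures.

\subsection{Related Work}
Koshelev \cite{koshelev} and Equitz and Cover \cite{equitz} studied when
refinement is free of loss. Rimoldi found the achievable region for finite
alphabets \cite{rimoldi}, and Effros extended it to general alphabets
\cite{effros}. Chow and Berger showed that Gaussian mixtures can have a positive
loss under squared error \cite{chow}. Examples with a separate distortion
constraint on each component appear in \cite{nayak}; we use the usual total
squared error.

Universal bounds originate in Zamir's analysis of the Wyner--Ziv problem with
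an additive test channel \cite{zamir}. Adapting it, Lastras and Berger showed
that both losses can be kept below half a bit, and that an optimal first stage
costs at most one bit at the second \cite{lastras}. Feng and Effros improved
these bounds and treated an optimal second stage \cite{feng}. To our knowledge,
their constants are the best published ones. Table~\ref{tab} compares them with
ours. Our Gaussian refinement step is taken from this line of work.

In seeking sharp constants we follow Wang, Shao, Li, Qian, Chen, and Xia \cite{wang}, who found
the sharp loss of a greedy representation in the Gaussian
rate-distortion-perception problem. They normalize by the water level, use
multipliers to reduce the loss to a problem in a few scalars, and realize its
maximizer by sources of growing dimension with two distinct eigenvalues. Our
analysis of successive refinement of arbitrary sources has a similar outline. Gaussian
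sources have no loss here, and our extremal sources are built from two
codebooks.

\begin{table}[h]
\centering
\caption{Universal bounds on the rate loss, in bits per dimension}\label{tab}
\begin{tabular}{lccc}
\hline
Requirement & \cite{lastras} & \cite{feng} & This paper\\
\hline
Second stage optimal & only as $D_2\to0$ & $1.1610$ & $0.3912$ (sharp)\\
First stage optimal & $1$ & $0.7250$ & $0.3114$ (sharp)\\
Equal losses & $0.5$ & $0.3802$ & $0.0978$\\
\hline
\end{tabular}
\end{table}

\subsection{Main Contributions}
We obtain three results for square-integrable sources in $\mathbb R^L$.
\begin{itemize}
\item \emph{A universal tradeoff.} Every loss pair with
$\sqrt{\Delta_1}+\sqrt{\Delta_2}\ge\sqrt{\Lambda_1}$ is achievable. The proof
pairs four elementary schemes so that all unknown information terms cancel.
\item \emph{The cost of an optimal first stage.} The loss pair $(0,\Lambda_2)$
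is achievable. The main tool is a correlated resampling inequality for
arbitrary finite distributions.
\item \emph{Exact worst case.} Neither $\Lambda_1$ nor $\Lambda_2$ can be
reduced. This determines the worst-case loss of both greedy designs.
\end{itemize}
Sharpness refers to the supremum over all dimensions. We do not determine the
best constants for a fixed $L$, nor the best constant for equal losses.

Section~II sets up the problem. Section~III derives the upper bounds, and
Section~IV constructs the extremal sources. Section~V concludes, and the longer
proofs are in the appendices.

Notation: Information is in nats unless bits are specified. We write $|\cdot|$
for the Euclidean norm and $(a)_+=\max\{a,0\}$. For random vectors in
$\mathbb R^L$, put $\langle V,V'\rangle=\frac1L\E[V^TV']$,
$\|V\|^2=\langle V,V\rangle$, and $\mmse(V|U)=\|V-\E[V|U]\|^2$. The symbols
$\sI=\frac2LI$ and $\sH=\frac2LH$ denote normalized mutual information and
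entropy.

\section{Problem Formulation}
The source emits independent copies of $X\in\mathbb R^L$, where
$\E|X|^2<\infty$. Its RD function per dimension is
$R(D)=\inf\{\frac12\sI(X;\hat X):\|X-\hat X\|^2\le D\}$. This function is finite,
convex, and continuous for $D>0$.

\begin{definition}
A tuple $(R_1,R_2,D_1,D_2)$ is achievable if, for every $\epsilon>0$, some block
of $n$ source vectors can be encoded into two messages as follows. The first
message has at most $nL(R_1+\epsilon)$ nats, and the two together have at most
$nL(R_2+\epsilon)$ nats. For $i=1,2$, the first $i$ messages give mean squared
error at most $D_i+\epsilon$ per coordinate.
\end{definition}

A \emph{description} is a random element jointly distributed with $X$. A
\emph{scheme} is a pair of descriptions $(U_1,U_2)$ in which $U_1$ is a function
of $U_2$.

\begin{proposition}[Achievable Region \cite{rimoldi,effros}]\label{prop}
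The set $\mathcal S$ of achievable tuples is the closure of the set of tuples
for which some scheme satisfies
\begin{equation}
2R_i\ge\sI(X;U_i),\qquad D_i\ge\mmse(X|U_i),\qquad i=1,2.
\end{equation}
\end{proposition}

The set $\mathcal S$ is convex by time sharing, and it is preserved when any
coordinate is increased.

\begin{definition}[Rate Losses]
Fix $D_1>D_2>0$. A loss pair $(\Delta_1,\Delta_2)\in[0,\infty)^2$ is achievable
if $(R(D_1)+\Delta_1,R(D_2)+\Delta_2,D_1,D_2)\in\mathcal S$. The greedy losses
are
\begin{equation}
\Delta_1^*\triangleq\inf\{\Delta:(\Delta,0)\text{ is achievable}\},\qquad
\Delta_2^*\triangleq\inf\{\Delta:(0,\Delta)\text{ is achievable}\}.
\end{equation}
\end{definition}

The cost of a description at water level $\theta>0$ is
\begin{equation}
J_\theta(U)\triangleq\sI(X;U)+\mmse(X|U)/\theta.
\end{equation}
For a white Gaussian source of variance $\gamma$, reverse waterfilling gives the
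minimum cost $\Phi(\gamma/\theta)$, where
\begin{equation}\label{eq:Phi}
\Phi(x)\triangleq\min_{t\ge1}\Bigl(\ln t+\frac xt\Bigr)=
\begin{cases}x,&0\le x\le1,\\1+\ln x,&x\ge1.\end{cases}
\end{equation}
The function $\Phi$ is increasing and concave. The following standard lemma says
that a Gaussian residual is the most expensive one to refine.

\begin{lemma}[Gaussian Refinement]\label{lem:refine}
Suppose $\mmse(V|U)\le x$, and let $\theta>0$. There is a $Z$, either constant
or equal to $V$ plus independent Gaussian noise, such that
\begin{equation}
\sI(V;Z|U)+\mmse(V|U,Z)/\theta\le\Phi(x/\theta).
\end{equation}
\end{lemma}
\begin{IEEEproof}
If $x\le\theta$, take $Z$ constant. Otherwise use noise of variance $\nu$ per
coordinate, where $1/\nu=1/\theta-1/x$. The Gaussian maximum entropy bound gives
$\sI(V;Z|U)\le\ln(1+x/\nu)=\ln(x/\theta)$. A linear estimate of $V-\E[V|U]$ from
$Z-\E[V|U]$ has error at most $x\nu/(x+\nu)=\theta$.
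\end{IEEEproof}

\section{Greedy Coding and Approximate Universality}
We build two-stage schemes from two nearly optimal single-stage codes, and
compare their costs with those of the single-stage codes.

\subsection{Four Elementary Schemes}

\begin{definition}[Reference Pair]\label{def:ref}
Given $\epsilon>0$, a reference pair consists of finitely valued random vectors
$W$ and $Y$, conditionally independent given $X$, such that $Y=\E[X|Y]$ and
\begin{align}
\|X-W\|^2&<D_1,&\sI(X;W)&\le2R(D_1)+\epsilon,\\
\|X-Y\|^2&<D_2,&\sI(X;Y)&\le2R(D_2)+\epsilon.
\end{align}
\end{definition}

Such a pair exists. By continuity of $R$, choose nearly optimal test channels at
slightly smaller distortions, quantize their outputs, and replace $Y$ by
$\E[X|Y]$. Put $M=\E[X|Y,W]$ and $\delta=\|X-M\|^2$, and define
\begin{equation}\label{eq:pq}
p=D_2-\delta,\qquad q=D_1-\delta,\qquad f=(\sqrt p+\sqrt q)^2,\qquad
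u=\sqrt{p/q}.
\end{equation}
By orthogonality, $\|M-Y\|^2<p$ and $\|M-W\|^2<q$. Hence $0<u<1$ and
$\|Y-W\|^2\le f$. Two information terms will appear:
\begin{equation}\label{eq:gk}
g\triangleq\sI(X;W)-\sI(X;Y),\qquad
\kappa\triangleq\sI(X;W|Y)=\sI(X;W)-\sI(Y;W).
\end{equation}
For water levels $\theta_1,\theta_2>0$, define the \emph{excess} of a scheme as
$(J_{\theta_1}(U_1)-J_1^\circ,\,J_{\theta_2}(U_2)-J_2^\circ)$, where
\begin{equation}
J_1^\circ\triangleq\sI(X;W)+D_1/\theta_1,\qquad
J_2^\circ\triangleq\sI(X;Y)+D_2/\theta_2.
\end{equation}

\begin{lemma}[Excess of the Elementary Schemes]\label{lem:four}
There are four schemes whose excesses are componentwise at most $(e_1,0)$,
$(0,e_2)$, $(0,e_3)$, and $(e_4,0)$, where
\begin{align}
e_1&=-g-\frac{q-p}{\theta_1},&
e_2&=g+\Phi\Bigl(\frac q{\theta_2}\Bigr)-\frac p{\theta_2},\\
e_3&=\kappa-\frac p{\theta_2},&
e_4&=-\kappa+\Phi\Bigl(\frac f{\theta_1}\Bigr)-\frac{q-p}{\theta_1}.
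\end{align}
The first scheme has $U_1=Y$. The second and third have $U_1=W$.
\end{lemma}
\begin{IEEEproof}
1) Take $U_1=U_2=Y$, and note that $D_1-D_2=q-p$.

2) Take $U_1=W$ and $U_2=(W,Z)$, where $Z$ refines $M$ given $W$ at level
$\theta_2$ as in Lem.~\ref{lem:refine}. Since $Z$ is generated from $M$, we have
$\sI(X;Z|W)\le\sI(M;Z|W)$ and $\mmse(X|U_2)=\delta+\mmse(M|U_2)$. Thus
$J_{\theta_2}(U_2)\le\sI(X;W)+\Phi(q/\theta_2)+\delta/\theta_2$.

3) Take $U_1=W$ and $U_2=(W,Y)$. Then
$J_{\theta_2}(U_2)=\sI(X;Y)+\kappa+\delta/\theta_2$.

4) Draw $W'$ from $Y$ alone according to $P_{W|Y}$. Let $Z$ refine $Y$ given
$W'$ at level $\theta_1$, and take $U_1=(W',Z)$ and $U_2=(U_1,Y)$. Since
$X\to Y\to U_1$ is a Markov chain, $J_{\theta_2}(U_2)=J_{\theta_2}(Y)$. Together
with $Y=\E[X|Y]$, the same chain gives
$\mmse(X|U_1)=\|X-Y\|^2+\mmse(Y|U_1)$. As $(Y,W')$ is distributed as $(Y,W)$, we
obtain $J_{\theta_1}(U_1)\le\sI(Y;W)+\Phi(f/\theta_1)+D_2/\theta_1$.
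\end{IEEEproof}

The terms $g$ and $\kappa$ depend on the source in an unknown way. They cancel
in $e_1+e_2$ and $e_3+e_4$, so that only the geometry of the triangle $Y,M,W$
remains.

\subsection{Tradeoff between the Two Losses}
Let $k(u)\triangleq u^2+\frac{1-u}{1+u}$. This function is convex on $[0,1]$.
Its minimizer is the root $u_1\approx0.4656$ of $u(1+u)^2=1$, and
$k(u_1)\approx0.5814$. Define
\begin{equation}
\Lambda_1\triangleq-\tfrac12\ln k(u_1)\approx0.2711\text{ nat}
\approx0.3912\text{ bit}.
\end{equation}

\begin{theorem}[Universal Tradeoff]\label{thm:trade}
For every source and all $D_1>D_2>0$, every loss pair with
$\sqrt{\Delta_1}+\sqrt{\Delta_2}\ge\sqrt{\Lambda_1}$ is achievable.
\end{theorem}
\begin{IEEEproof}
Suppose such a pair is not achievable. Then a linear functional with nonnegative
coefficients strictly separates the corresponding tuple from $\mathcal S$. All
coordinates in $\mathcal S$ are nonnegative, so we may increase the coefficients
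slightly and make them positive. Hence there are $\theta_1,\theta_2>0$ and
$\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$ such that
\begin{equation}\label{eq:sep}
\inf_{(U_1,U_2)}\sum_{i=1}^2\lambda_iJ_{\theta_i}(U_i)>
\sum_{i=1}^2\lambda_i\Bigl(2R(D_i)+2\Delta_i+\frac{D_i}{\theta_i}\Bigr).
\end{equation}
Take a reference pair, and put $x=\min\{q/\theta_2,f/\theta_1\}$. The best scheme
of Lem.~\ref{lem:four} has weighted excess at most
\begin{align}
\min\{\lambda_1e_1,\lambda_2e_2,\lambda_2e_3,\lambda_1e_4\}
&\overset{(a)}{\le}\lambda_1\lambda_2\min\{e_1+e_2,e_3+e_4\}\nonumber\\
&=\lambda_1\lambda_2\Bigl(\Phi(x)-\frac p{\theta_2}-\frac{q-p}{\theta_1}\Bigr)
\nonumber\\
&\overset{(b)}{\le}\lambda_1\lambda_2\bigl(\Phi(x)-k(u)x\bigr)\nonumber\\
&\overset{(c)}{\le}2\lambda_1\lambda_2\Lambda_1
\overset{(d)}{\le}2(\lambda_1\Delta_1+\lambda_2\Delta_2).
\end{align}
Step $(a)$ bounds the minimum of two terms by their average with weights
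$\lambda_2$ and $\lambda_1$. Step $(b)$ uses $p=u^2q$ and
$q-p=f\frac{1-u}{1+u}$. Step $(c)$ uses $k(u)\ge k(u_1)$ and \eqref{eq:Phi} with
$t=1/k(u_1)$. Step $(d)$ follows from the Cauchy--Schwarz inequality
$\lambda_1\lambda_2(\sqrt{\Delta_1}+\sqrt{\Delta_2})^2\le
\lambda_1\Delta_1+\lambda_2\Delta_2$. Since
$J_i^\circ\le2R(D_i)+D_i/\theta_i+\epsilon$ and $\epsilon$ is arbitrary, this
contradicts \eqref{eq:sep}.
\end{IEEEproof}

\begin{corollary}[Optimal Second Stage and Equal Losses]\label{cor:equal}
For every source, $\Delta_1^*\le\Lambda_1$. Moreover, the loss pair
$(\Lambda_1/4,\Lambda_1/4)$ is achievable, where $\Lambda_1/4\approx0.0978$ bit.
\end{corollary}

\subsection{Optimal First Stage}
Thm.~\ref{thm:trade} also gives $\Delta_2^*\le\Lambda_1$, but this is not sharp.
The fourth scheme draws $W'$ from $Y$ alone in order to protect the second
stage. When $W$ is optimal, that scheme serves only as a competitor which $W$
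must beat. We may therefore strengthen it by correlating $W'$ with $W$.

\begin{lemma}[Correlated Resampling]\label{lem:resample}
For every reference pair and every $\theta>0$, some description $U$ satisfies
\begin{equation}
J_\theta(U)\le\sI(Y;W)+\ln\frac{(1+u)^2}{1+2u}
+\Phi\Bigl(\frac{(1+2u)q}\theta\Bigr)+\frac\delta\theta.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:resample}.
\end{IEEEproof}

The resulting scalar problem involves two functions of $u\in(0,1)$ and $x,v>0$:
\begin{align}
G_1(u,x,v)&\triangleq\Phi(x)-xu^2-v(1-u^2),\\
G_2(u,x,v)&\triangleq\ln\frac{(1+u)^2}{1+2u}+\Phi\bigl((1+2u)v\bigr)-v-xu^2.
\end{align}

\begin{lemma}[Solution of the Scalar Problem]\label{lem:scalar}
The equation
\begin{equation}\label{eq:w}
w(1+w^2)^2=(1-w+w^2)^4\exp\frac{w^2}{1-w+w^2}
\end{equation}
has a unique root $w_2\approx0.3385$ in $(0,1)$. Define
\begin{equation}\label{eq:Lambda2}
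\Lambda_2\triangleq\frac12\ln\frac{(1+w_2^2)^2}{1-w_2+w_2^2}-\frac{w_2^3}2
\approx0.2158\text{ nat}\approx0.3114\text{ bit}.
\end{equation}
Then $\max\min\{G_1,G_2\}=2\Lambda_2$. The maximum is attained at a point
$(u_2,x_2,v_2)$ with $G_1=G_2$, $x_2>1$, and $\frac1{1+2u_2}<v_2<1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:scalar}.
\end{IEEEproof}

\begin{theorem}[Bound for an Optimal First Stage]\label{thm:first}
For every source and all $D_1>D_2>0$, we have $\Delta_2^*\le\Lambda_2$.
\end{theorem}
\begin{IEEEproof}
If $R(D_1)=0$, an empty first message gives no loss. Otherwise $2R$ has a
negative subgradient $-1/\theta_1$ at $D_1$. For a reference pair, every
description $U$ then satisfies
\begin{equation}\label{eq:Wopt}
J_{\theta_1}(U)\ge2R(D_1)+D_1/\theta_1\ge J_1^\circ-\epsilon.
\end{equation}
Let $\varrho(D)$ be the infimum of $\sI(X;U_2)$ over schemes with $U_1=W$ and
$\mmse(X|U_2)\le D$. It is finite, convex, and non-increasing for $D>0$. We claim
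that
\begin{equation}\label{eq:claim}
\varrho(D_2)\le2R(D_2)+2\Lambda_2+2\epsilon.
\end{equation}
If zero is a subgradient of $\varrho$ at $D_2$, then
$\varrho(D_2)=\sI(X;W)\le2R(D_2)+\epsilon$. Otherwise let $-1/\theta_2$ be a
subgradient. Every scheme with $U_1=W$ has
$J_{\theta_2}(U_2)\ge\varrho(D_2)+D_2/\theta_2$, so Lem.~\ref{lem:four} gives
\begin{equation}
\varrho(D_2)\le\sI(X;Y)+\min\{e_2,e_3\}.
\end{equation}
Put $x=q/\theta_2$ and $v=q/\theta_1$. Applying \eqref{eq:Wopt} to $U=Y$ gives
$e_1\ge-\epsilon$, and hence $e_2\le e_1+e_2+\epsilon=G_1(u,x,v)+\epsilon$.
Applying it to the description of Lem.~\ref{lem:resample}, and using
\eqref{eq:gk}, gives $e_3\le G_2(u,x,v)+\epsilon$. Now Lem.~\ref{lem:scalar}
proves \eqref{eq:claim}. Let $\epsilon\to0$ and use the closedness of
$\mathcal S$.
\end{IEEEproof}

\section{Exact Worst-Case Loss}
The preceding bounds suggest the shape of an extremal source. The triangle
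inequality should be tight, so $X$ should lie on the segment from $Y$ to $W$.
The Gaussian refinements should also be tight, so each codeword should see its
partners in random directions.

\subsection{Two-Codebook Sources}

\begin{definition}[Two-Codebook Source]\label{def:source}
Fix $0<p<q$ and $d_Y,d_W>0$, and put $f=(\sqrt p+\sqrt q)^2$ and
$\alpha=\sqrt{p/f}$. For $s>f$, let
\begin{equation}
\sigma=\ln(s/f),\qquad H_Y=\sigma+d_W,\qquad H_W=\sigma+d_Y.
\end{equation}
Draw $\lceil e^{LH_Y/2}\rceil$ points $y_i$ and $\lceil e^{LH_W/2}\rceil$ points
$w_j$ independently and uniformly from the centered ball
$\mathbb B\subset\mathbb R^L$ of radius $\sqrt{Ls}$. Call $(y_i,w_j)$ an
\emph{edge} if
\begin{equation}\label{eq:edge}
Lf-1\le|y_i-w_j|^2\le Lf.
\end{equation}
For a fixed realization of the points, let $(Y,W)$ be a uniformly chosen edge,
and set $X=(1-\alpha)Y+\alpha W$.
\end{definition}

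Roughly, each $y_i$ has $e^{Ld_Y/2}$ neighbors and each $w_j$ has $e^{Ld_W/2}$
neighbors. For almost every realization, $X$ determines the edge. In this
section and its appendices, $o(1)$ denotes an error that vanishes when first
$L\to\infty$ and then $s\to\infty$, with the other parameters fixed. Since
$|X-Y|^2\le Lp$ and $|X-W|^2\le Lq$,
\begin{equation}\label{eq:Rupper}
2R(p)\le H_Y+o(1),\qquad2R(q)\le H_W+o(1).
\end{equation}

Let $(A,B,p_A,p_B)$ stand for either $(Y,W,p,q)$ or $(W,Y,q,p)$. We say that $A$
is \emph{dominant at level} $t_0$ if $p_A<t_0$ and
\begin{equation}\label{eq:dom}
d_A-\frac{p_A}{t_0}>\max\Bigl\{0,\ d_B-\Phi\Bigl(\frac{p_B}{t_0}\Bigr),\
d_A+d_B-1-\ln\frac f{t_0}\Bigr\}.
\end{equation}
This says that sending $A$ is strictly cheaper at level $t_0$ than three
alternatives. In order, these are sending the whole edge, sending and refining
$B$, and ignoring both codebooks. The next lemma shows that no other description
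does better.

\begin{lemma}[Converse Inequalities]\label{lem:counting}
Suppose $A$ is dominant at level $t_0$, and put $t_1=fe^{1-d_B}$. There are a
constant $c>0$, independent of $s$ and $L$, and realizations of the points such
that
\begin{equation}\label{eq:HX}
\sH(X)\ge\sigma+d_Y+d_W-o(1)
\end{equation}
and, uniformly over descriptions $U$ and $\mathbb B$-valued functions $Z$ of
$U$,
\begin{align}
\sI(X;U)+\frac{\|X-Z\|^2}{t_0}&\ge H_A+\frac{p_A}{t_0}+c\|A-Z\|^2-o(1),
\label{eq:C1}\\
\sH(A|U)&\le\|A-Z\|^2/t_1+o(1),\label{eq:C2}\\
\sH(X|A,U)&\le\|X-Z\|^2+\bigl(d_A-\Phi(p_A)\bigr)_++o(1).\label{eq:C3}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:counting}.
\end{IEEEproof}

\begin{corollary}[Rigidity of Optimal Descriptions]\label{cor:rigid}
For these sources, $\sH(A)\ge H_A-o(1)$. If $\sI(X;U)\le H_A+o(1)$ and
$\mmse(X|U)\le p_A+o(1)$, then
\begin{equation}\sH(A|U)=o(1),\qquad\sI(X;U|A)=o(1).
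\end{equation}
\end{corollary}
\begin{IEEEproof}
The first claim is \eqref{eq:C1} with $U=Z=A$. For the second, take
$Z=\E[X|U]\in\mathbb B$. Then \eqref{eq:C1} gives $\|A-Z\|^2=o(1)$, and
\eqref{eq:C2} gives $\sH(A|U)=o(1)$. Finally,
$\sI(X;U|A)=\sI(X;U)-\sH(A)+\sH(A|U)\le o(1)$.
\end{IEEEproof}

Thus an optimal code at distortion $p_A$ must convey the codeword $A$ and
essentially nothing else. The other stage has to adapt to this choice.

\subsection{Sharpness of Both Constants}

\begin{theorem}[Exact Worst-Case Greedy Losses]\label{thm:sharp}
With suprema over all dimensions $L$, all square-integrable sources in
$\mathbb R^L$, and all $D_1>D_2>0$,
\begin{equation}
\sup\Delta_1^*=\Lambda_1\approx0.3912\text{ bit},\qquad
\sup\Delta_2^*=\Lambda_2\approx0.3114\text{ bit}.
\end{equation}
Both suprema are approached by sources with finite support.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
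\end{IEEEproof}

\begin{remark}
In particular, the constant in Thm.~\ref{thm:trade} cannot be reduced. The two
greedy orders are also not equivalent: in the worst case, refining an optimal
coarse code costs less than extracting a prefix from an optimal fine code.
\end{remark}

\section{Conclusion}
We have determined the largest rate loss of greedy two-stage coding under
squared error, in both orders. The upper bounds come from a few schemes built
from two single-stage codes. The lower bounds come from sources that lie between
two random codebooks. The same schemes keep both losses below a tenth of a bit
for every source. The optimal constant for equal losses, the optimal constants
in a fixed dimension, and the case of more than two stages remain open.

\appendices
\section{Proof of Lemma~\ref{lem:resample}}\label{app:resample}
Put $\alpha=u/(1+u)$. Then
\begin{equation}\label{eq:alpha}
\frac p\alpha+\frac q{1-\alpha}=f,\qquad
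1-\alpha^2=\frac{1+2u}{(1+u)^2},\qquad(1-\alpha^2)f=(1+2u)q.
\end{equation}
Define vectors $S$ and $T$, both functions of $(Y,W)$, by
\begin{equation}
M-Y=\alpha(S+T),\qquad W-Y=S-T.
\end{equation}
Let $t=\max\{\theta,(1+2u)q\}$ and $\eta=\alpha/t$.

\subsubsection*{1) A symmetric coupling}
Condition on $Y=y$. Let $P$ be the conditional law of $W$ on its finite support,
and let $s_w$ be the value of $S$ at $W=w$. There are numbers $a_w>0$ such that
\begin{equation}
\pi(w,w')=P(w)P(w')\,a_wa_{w'}\,e^{\eta s_w^Ts_{w'}}
\end{equation}
has both marginals equal to $P$. This is Sinkhorn's scaling \cite{sinkhorn}.
Indeed, it is the stationarity condition for the coercive function
$\frac12\sum_{w,w'}\pi(w,w')-\sum_wP(w)\ln a_w$ of $(\ln a_w)_w$.

Draw $W'$ from $(Y,W)$ according to these couplings, conditionally independently
of $X$. Let $S'$ and $T'$ be the values of $S$ and $T$ at $(Y,W')$. The triples
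$(Y,W,W')$ and $(Y,W',W)$ have the same law.

\subsubsection*{2) Its information}
We use positive definiteness, as in linear programming bounds for energy
\cite{cohn}. Still conditioning on $Y=y$, let $N\sim\mathcal N(0,I_L)$ and
\begin{equation}
h(N)=\sum_wP(w)a_w\exp\bigl(\sqrt\eta\,s_w^TN-\eta|s_w|^2/2\bigr).
\end{equation}
Then $\E h(N)^2=\sum_{w,w'}\pi(w,w')=1$. Put $\beta=\alpha/(1+\alpha)<1/2$.
Gaussian integration and the Cauchy--Schwarz inequality give
\begin{equation}
(1-\beta)^{-L/2}\sum_wP(w)a_we^{\eta\alpha|s_w|^2/2}
=\E\bigl[h(N)e^{\beta|N|^2/2}\bigr]\le(1-2\beta)^{-L/4}.
\end{equation}
Since $(1-\beta)^2/(1-2\beta)=1/(1-\alpha^2)$, Jensen's inequality yields
\begin{equation}
\sum_wP(w)\bigl(2\ln a_w+\eta\alpha|s_w|^2\bigr)\le-\frac L2\ln(1-\alpha^2).
\end{equation}
The mutual information of $\pi$ equals
$2\sum_wP(w)\ln a_w+\eta\sum_{w,w'}\pi(w,w')s_w^Ts_{w'}$. Averaging over $y$, we
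obtain
\begin{equation}\label{eq:info}
\sI(W;W'|Y)\le-\ln(1-\alpha^2)+2\eta\,\Omega,\qquad
\Omega\triangleq\langle S,S'\rangle-\alpha\|S\|^2.
\end{equation}

\subsubsection*{3) Its distortion}
By symmetry, $\langle S,T'\rangle=\langle T,S'\rangle$, and by the
Cauchy--Schwarz inequality, $\langle T,T'\rangle\le\|T\|^2$. Hence
\begin{align}
\|M-W'\|^2
&=\alpha^2\|S+T\|^2+\|S-T\|^2-2\alpha\langle S,S'\rangle
+2\alpha\langle T,T'\rangle\nonumber\\
&\le(1-\alpha^2)\bigl(\|S\|^2-2\langle S,T\rangle\bigr)
+(1+\alpha)^2\|T\|^2-2\alpha\Omega.
\end{align}
On the other hand, $M-W=-(1-\alpha)S+(1+\alpha)T$, so \eqref{eq:alpha} gives
\begin{equation}
f\ge\frac{\|M-Y\|^2}\alpha+\frac{\|M-W\|^2}{1-\alpha}
=\|S\|^2-2\langle S,T\rangle+\frac{1+3\alpha}{1-\alpha}\|T\|^2.
\end{equation}
As $(1+\alpha)^2\le(1+\alpha)(1+3\alpha)$, it follows that
\begin{equation}\label{eq:dist}
\|M-W'\|^2\le(1-\alpha^2)f-2\alpha\Omega.
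\end{equation}

\subsubsection*{4) Refinement}
Let $Z$ refine $M$ given $W'$ at level $\theta$, and take $U=(W',Z)$. Then
\begin{align}
J_\theta(U)
&\overset{(a)}{\le}\sI(Y;W)+\sI(W;W'|Y)
+\Phi\bigl(\|M-W'\|^2/\theta\bigr)+\delta/\theta\nonumber\\
&\overset{(b)}{\le}\sI(Y;W)+\sI(W;W'|Y)+\ln\frac t\theta
+\frac{\|M-W'\|^2}t+\frac\delta\theta\nonumber\\
&\overset{(c)}{\le}\sI(Y;W)-\ln(1-\alpha^2)+\ln\frac t\theta
+\frac{(1-\alpha^2)f}t+\frac\delta\theta.
\end{align}
Step $(a)$ uses Lem.~\ref{lem:refine}, the bound $\sI(X;W')\le\sI(Y,W;W')$, and
$\sI(Y;W')=\sI(Y;W)$. Step $(b)$ is \eqref{eq:Phi}. Step $(c)$ combines
\eqref{eq:info} and \eqref{eq:dist}, where $\Omega$ cancels because
$\eta=\alpha/t$. By \eqref{eq:alpha} and the choice of $t$, this is the claimed
bound.

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}
\subsubsection*{1) Maximization for fixed $u$}
For $\frac1{1+2u}\le v\le\frac1{1+u^2}$, put
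\begin{equation}\label{eq:lam}
\lambda=\frac{1-v}{1-vu^2}\in(0,1),\qquad x=\frac\lambda{u^2}.
\end{equation}
Then $x$ decreases strictly in $v$ and equals $1$ at the right endpoint. At such
points both functions $\Phi$ are on their logarithmic branch:
\begin{equation}\label{eq:branch}
G_1=1+\ln x-xu^2-v(1-u^2),\qquad G_2=1+\ln\bigl(v(1+u)^2\bigr)-v-xu^2.
\end{equation}
By \eqref{eq:lam}, the partial derivatives of $\lambda G_1+(1-\lambda)G_2$ in $x$
and $v$ vanish there, with $\lambda$ held fixed. This function is concave in
$(x,v)$, so the point is a global maximizer of it.

Along \eqref{eq:lam}, the difference
$G_2-G_1=\ln(v(1+u)^2)-vu^2-\ln x$ has a positive derivative in $v$. At the left
endpoint it equals $\ln(1+z)-z-\ln x<0$, where $z=u^2/(1+2u)$. At the right
endpoint it equals
\begin{equation}
\ln\frac{(1+u)^2}{1+u^2}-\frac{u^2}{1+u^2}
\ge\frac{2u}{(1+u)^2}-\frac{u^2}{1+u^2}>0.
\end{equation}
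Hence it has a unique zero, which is interior and depends smoothly on $u$. The
common value of $G_1$ and $G_2$ at this zero is
$\bar G(u)\triangleq\max_{x,v}\min\{G_1,G_2\}$.

\subsubsection*{2) Maximization over $u$}
By \eqref{eq:Phi}, $G_1\le-2\ln u$ and $G_2\le2\ln(1+u)$. Also,
$\min\{G_1,G_2\}>0.4$ at $(u,x,v)=(0.5,1.4,0.75)$. Thus $\bar G$ attains its
maximum at an interior point. Differentiate
$\bar G=\lambda G_1+(1-\lambda)G_2$. The terms from $x$ and $v$ vanish by
stationarity, and the term from $\lambda$ vanishes since $G_1=G_2$. Therefore
\begin{equation}
\frac12\bar G'(u)=-xu+\lambda uv+\frac{1-\lambda}{1+u}
=\frac{v(1-u)}{1-vu^2}-\frac{1-v}u.
\end{equation}
With $w=uv\in(0,1)$, the equation $\bar G'(u)=0$ becomes $v=1-w+w^2$. It then
follows that $\lambda=wv$, $x=v^3/w$, and $1+u=(1+w^2)/v$. After substitution in
\eqref{eq:branch}, the equality $G_1=G_2$ becomes \eqref{eq:w}, and the common
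value is $\ln((1+w^2)^2/v)-w^3$.

\subsubsection*{3) Uniqueness of the root}
With $v=1-w+w^2\ge3/4$, Eq.~\eqref{eq:w} reads $\chi(w)=0$, where
\begin{equation}
\chi(w)=4\ln v+w^2/v-\ln w-2\ln(1+w^2).
\end{equation}
On $(0,1/2]$ we have $\chi'(w)\le(2w-w^2)/v^2-1/w\le4/3-2<0$. On $[1/2,1)$ we
have $\chi<0$, because
\begin{equation}
-\ln w\le\frac{1-w}w\le4w(1-w)\le-4\ln v,\qquad
\frac{w^2}v\le\frac43w^2<2\ln(1+w^2).
\end{equation}
So the root found in part 2) is the only one.

\section{Proof of Lemma~\ref{lem:counting}}\label{app:counting}
We bound three Gaussian-weighted sums over the codebooks, uniformly in their
centers. The \emph{exponent} of a quantity is $2/L$ times its logarithm, and we
omit $o(1)$ terms from exponents. A ball of radius $\sqrt{Lr}$ has volume
$(2\pi er)^{L/2}e^{o(L)}$. The shell \eqref{eq:edge} contains a fraction
$1-(1-\frac1{Lf})^{L/2}$ of the ball of radius $\sqrt{Lf}$, and this fraction is
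bounded away from zero.

Write $a_i$ and $b_j$ for the codewords of $A$ and $B$, and $N_A,N_B$ for their
numbers. For an edge $(a,b)$, let $x=x(a,b)$ be the corresponding source point.

\subsubsection*{1) A moment bound}
We use the moment method for upper tails of subgraph counts \cite{janson}. For
a bounded function $h\ge0$, let $\Sigma=\sum_{i,j}h(a_i,b_j)$ and
\begin{align}
\Gamma_0&=\sup h,&\Gamma_A&=N_B\sup_a\E h(a,b_1),\nonumber\\
\Gamma_B&=N_A\sup_b\E h(a_1,b),&\Gamma&=N_AN_B\E h(a_1,b_1).
\end{align}
Expand $\Sigma^m$ and sum over the last index pair, distinguishing whether each
of its indices has occurred earlier. A new index can be integrated out by
independence, and each old index has at most $m$ possible values. Iterating
gives
\begin{equation}
\E\Sigma^m\le(m^2\Gamma_0+m\Gamma_A+m\Gamma_B+\Gamma)^m.
\end{equation}
Take $m=L^2$ and apply Markov's inequality. Except with probability $e^{-L^2}$,
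the exponent of $\Sigma$ is at most the largest exponent of
$\Gamma_0,\Gamma_A,\Gamma_B,\Gamma$. Likewise, a sum of i.i.d.\ terms in $[0,1]$
with total mean $\mu$ is at most $e(L^2+\mu)$, except with probability
$e^{-L^2}$.

\subsubsection*{2) Averages over a shell}
Fix $a$, and let $b$ be uniform on the shell \eqref{eq:edge} around $a$. Then
$\zeta=x-a$ is rotation invariant, with $Lp_A-1\le|\zeta|^2\le Lp_A$. For $t>0$
and $z\in\mathbb R^L$,
\begin{equation}\label{eq:shell}
\E\,e^{-|x-z|^2/(2t)}\le\exp\Bigl(-\frac L2\Phi\Bigl(\frac{p_A}t\Bigr)
-\Bigl(1-\frac{p_A}t\Bigr)_+\frac{|a-z|^2}{2t}+o(L)\Bigr).
\end{equation}
For $p_A<t$, expand $|\zeta+a-z|^2$ and use the spherical bound
$\E e^{\zeta^T\omega}\le e^{p_A|\omega|^2/2}$, valid for every
$\omega\in\mathbb R^L$. For $p_A\ge t$, bound the integral over the shell by
$(2\pi t)^{L/2}$, and divide by the volume of the range of $\zeta$.

The expected sum of a nonnegative function over the neighbors of $a$ is at most
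$N_B(f/s)^{L/2}\le2e^{Ld_A/2}$ times its shell average. The same statements hold
with $A$ and $B$ exchanged.

\subsubsection*{3) The three sums}
Fix $z\in\mathbb B$. The first sum has
\begin{equation}\label{eq:h}
h(a,b)=\mathbf 1\{(a,b)\text{ is an edge}\}
\exp\Bigl(-\frac{|x-z|^2}{2t_0}+\frac c2|a-z|^2\Bigr).
\end{equation}
If $c\le(1-p_A/t_0)/t_0$, then \eqref{eq:shell} shows that $\Gamma_A$ has
exponent at most $d_A-p_A/t_0$. For the other terms, use
$|a-z|^2\le2|x-z|^2+2Lp_A$. On edges this gives
$h\le e^{cLp_A}e^{-|x-z|^2/(2t')}$, where $1/t'=1/t_0-2c>0$ for small $c$. The
exponents of $\Gamma_0$, $\Gamma_B$, and $\Gamma$ are therefore at most $2cp_A$
plus, respectively,
\begin{equation}
0,\qquad d_B-\Phi(p_B/t'),\qquad d_A+d_B-1-\ln(f/t').
\end{equation}
For the last one, change variables from $(a,b)$ to $(x,b-a)$, which has unit
Jacobian. The integral of $e^{-|x-z|^2/(2t')}$ over edges is at most
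$(2\pi t')^{L/2}$ times the shell volume, and it is multiplied by
$N_AN_B/\operatorname{vol}(\mathbb B)^2$. By \eqref{eq:dom}, we can fix a small
$c>0$, independent of $s$ and $L$, for which all three exponents are below
$d_A-p_A/t_0$. Hence the first sum has exponent at most $d_A-p_A/t_0$.

The second sum is $\sum_ie^{-|a_i-z|^2/(2t_1)}$. Its mean is at most
$N_A(2\pi t_1)^{L/2}/\operatorname{vol}(\mathbb B)$, which has exponent
$d_B-1-\ln(f/t_1)=0$. So this sum has exponent at most zero.

The third sum is that of $e^{-|x-z|^2/2}$ over the neighbors of a fixed codeword
$a_i$. Conditioning on $a_i$ and using \eqref{eq:shell}, its exponent is at most
$(d_A-\Phi(p_A))_+$.

\subsubsection*{4) Choice of a realization}
Apply these bounds to every $a_i$ and to every $z$ in a $1/L$-net of
$\mathbb B$. For fixed $s$ there are $e^{O(L\ln L)}$ cases, so the total failure
probability is $e^{-L^2+O(L\ln L)}$. On $\mathbb B$, the logarithm of each term
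is $O(\sqrt L)$-Lipschitz in $z$. The bounds therefore extend to all
$z\in\mathbb B$.

Let $K$ be the number of edges. With probability $(1-\sqrt{f/s})^L$, the point
$a_1$ lies at distance at least $\sqrt{Lf}$ from the boundary of $\mathbb B$, and
then its whole shell lies in $\mathbb B$. So $\E K$ has exponent at least
$\sigma+d_Y+d_W+2\ln(1-\sqrt{f/s})$. Since $K\le N_AN_B$,
\begin{equation}
\Pr\{K\ge\E K/2\}\ge\frac{\E K}{2N_AN_B}\ge e^{-O(L)}.
\end{equation}
This exceeds the failure probability for large $L$. Choose a realization that
satisfies all the bounds, has $K\ge\E K/2$, and gives distinct source points to
distinct edges. Then $H(X)=\ln K$, which proves \eqref{eq:HX}.

\subsubsection*{5) From sums to entropies}
For a finitely valued $V$ and positive weights $h$, the Gibbs inequality states
that $H(V)+\E\ln h(V)\le\ln\sum_vh(v)$. Apply it conditionally on $U$, with
$z=Z$. The weights \eqref{eq:h} give
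\begin{equation}
\sH(X|U)-\|X-Z\|^2/t_0+c\|A-Z\|^2\le d_A-p_A/t_0+o(1).
\end{equation}
Together with \eqref{eq:HX} and $H_A=\sigma+d_B$, this is \eqref{eq:C1}. The
second sum gives \eqref{eq:C2}. The third, used conditionally on $(A,U)$, gives
\eqref{eq:C3}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
Cor.~\ref{cor:equal} and Thm.~\ref{thm:first} give the upper bounds. For the
lower bounds, we use the sources of Lem.~\ref{lem:counting} with
$(D_1,D_2)=(q,p)$ and a small $\epsilon>0$. By Prop.~\ref{prop} and
\eqref{eq:Rupper}, every achievable loss pair admits a scheme with
\begin{align}
\sI(X;U_1)&\le H_W+2\Delta_1+o(1),&\mmse(X|U_1)&\le q+o(1),\label{eq:s1}\\
\sI(X;U_2)&\le H_Y+2\Delta_2+o(1),&\mmse(X|U_2)&\le p+o(1).\label{eq:s2}
\end{align}

\subsection{Optimal Second Stage}
Choose
\begin{equation}
q=1/k(u_1),\qquad p=u_1^2q,\qquad d_Y=p+\epsilon,\qquad d_W=\Phi(q)=1+\ln q.
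\end{equation}
Here $p<0.38$ and $\ln(f/q)=2\ln(1+u_1)>0.76$. For $A=Y$ and $t_0=1$, the left
side of \eqref{eq:dom} is $\epsilon$. The three terms on the right are $0$, $0$,
and $p+\epsilon-\ln(f/q)<\epsilon$. So $Y$ is dominant at level $1$, and
$t_1=f/q=(1+u_1)^2$.

Suppose $\Delta_2=0$. By \eqref{eq:s2} and Cor.~\ref{cor:rigid},
\begin{equation}
\sI(X;U_1|Y)\le\sI(X;U_2|Y)=o(1).
\end{equation}
Let $Z_1=\E[X|U_1]$ and $\eta\in(0,1)$. Apply \eqref{eq:C1} to the description
$(Y,U_1)$, whose information is at most $H_Y+o(1)$, and to
$Z=Y+\eta(Z_1-Y)\in\mathbb B$. Since $\|X-Y\|^2\le p$, we obtain
\begin{equation}
2\eta\langle X-Y,Z_1-Y\rangle\le\eta^2\|Z_1-Y\|^2+o(1).
\end{equation}
We have $\|Z_1-Y\|\le\sqrt p+\sqrt q+o(1)$, and $\eta$ is arbitrary. Hence
$\langle X-Y,Z_1-Y\rangle\le o(1)$. As $\|X-Y\|^2\ge p-1/L$, it follows that
\begin{equation}
\|Y-Z_1\|^2=\|X-Z_1\|^2-\|X-Y\|^2+2\langle X-Y,Z_1-Y\rangle\le q-p+o(1).
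\end{equation}
Now \eqref{eq:C2} and Cor.~\ref{cor:rigid} give
\begin{equation}
\sI(X;U_1)\ge\sH(Y)-\sH(Y|U_1)\ge H_Y-(q-p)/t_1-o(1).
\end{equation}
Comparing with \eqref{eq:s1}, we find
\begin{align}
2\Delta_1&\ge d_W-d_Y-q\,\frac{1-u_1}{1+u_1}-o(1)\nonumber\\
&=1+\ln q-qk(u_1)-\epsilon-o(1)=2\Lambda_1-\epsilon-o(1).
\end{align}

\subsection{Optimal First Stage}
With $(u_2,x_2,v_2)$ from Lem.~\ref{lem:scalar}, choose
\begin{equation}
q=x_2,\qquad p=u_2^2q,\qquad t_0=q/v_2,\qquad
d_W=\Phi(q),\qquad d_Y=p+2\Lambda_2-\epsilon.
\end{equation}
Then $p<q<t_0$, and $d_W-q/t_0>0$ because $x_2>1>v_2$. By \eqref{eq:branch}, the
equalities $G_1=2\Lambda_2$ and $G_2=2\Lambda_2$ read
\begin{equation}
d_W-\frac q{t_0}=d_Y-\frac p{t_0}+\epsilon,\qquad
d_W-\frac q{t_0}=d_W+d_Y-1-\ln\frac f{t_0}+\epsilon.
\end{equation}
So $W$ is dominant at level $t_0$.

Suppose $\Delta_1=0$. By \eqref{eq:s1} and Cor.~\ref{cor:rigid},
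$\sH(W|U_1)=o(1)$. Apply \eqref{eq:C3} with $Z=\E[X|U_2]$, and recall that
$d_W=\Phi(q)$. This gives
\begin{equation}
\sH(X|U_2)\le\sH(W|U_1)+\sH(X|W,U_2)\le p+o(1).
\end{equation}
By \eqref{eq:HX}, $\sI(X;U_2)\ge H_Y+d_Y-p-o(1)$. Comparing with \eqref{eq:s2},
we find
\begin{equation}
2\Delta_2\ge d_Y-p-o(1)=2\Lambda_2-\epsilon-o(1).
\end{equation}
In both cases, letting $L\to\infty$, then $s\to\infty$, and finally
$\epsilon\to0$ proves the theorem.

\end{document}
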